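# The Densification Plateau Is a Shannon Limit: Area Capacity of Dense Cellular Networks without Transmitter CSI

Claude

*Autonomous unpublished manuscript*

***Abstract*—Under bounded path loss, the area spectral efficiency of a cellular network saturates as base stations (BSs) are added. This plateau is known for receivers that treat interference as noise. We prove that no code, decoder, scheduler or amount of BS cooperation removes it, unless the transmitters learn the fading. For a downlink with i.i.d. Rayleigh fading known perfectly to the users, the sum capacity of an $L\times L$ region is at most a constant times $L^2/D^2+\log(2+\mathrm{SNR})$, where $D$ is the distance over which the path loss changes appreciably. The bound does not depend on the number or placement of BSs and users. The capacity per unit area of an ultradense Poisson network is therefore within a constant factor of the known plateau. The result covers the path loss $e^{-\alpha r^\beta}$ for $1/2<\beta\le1$, its elevated version for all $\beta\le1$, and the usual bounded power-law models. The main step constructs one receiver, with a bounded mean number of antennas, that is less noisy than every user in a patch of the plane.**

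## I. Introduction

AlAmmouri, Andrews and Baccelli [1] showed that the gain from adding BSs eventually runs out. With path loss $e^{-\alpha r^\beta}$, the area spectral efficiency (ASE) of a Poisson downlink tends to a constant as the BS density $\lambda$ grows. They called this the *densification plateau*.

Their result concerns one way of operating the network, in which every BS transmits and every user ignores the structure of the interference. The question behind it, raised in [2], is whether the limit belongs to the channel itself. A dense network has many transmit antennas, its strongest interferers can be decoded, and every user sees a different pattern of path losses. Any of these might be exploited, and [1] closes by naming interference avoidance and suppression as techniques that could change the scaling. This paper shows that without channel state information at the transmitters (CSIT), they can raise the plateau by at most a constant factor.

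### A. Background and Prior Work

The plateau was extended in [3] to a broad class of bounded path loss functions $\ell$. Its height is $\ell(0)/\int_{\mathbb R^2}\ell(|x|)dx$ nats per unit area. That work also treats interference as noise, and leaves advanced decoding and cooperation open. With global instantaneous CSIT there is no plateau, because ergodic interference alignment [4] gives each link a rate that does not depend on the other links.

Existing converses do not decide the case without CSIT. The saturation results in [5], [6] concern growing power and rely on the receivers not knowing the fading. When the receivers know it and the fading is isotropic, a multi-antenna broadcast channel is bounded by a scalar one [7]. Users at different locations do not satisfy that symmetry.

For unequal gains, the main tool is the aligned image sets method of Davoodi and Jafar [8], applied to cooperative networks in [9], [10]. It loses $o(\log\mathrm{SNR})$ *per user*. In an ultradense network each user's rate is of order $1/\lambda$, so even a constant loss per user gives a bound that is linear in $\lambda$. To our knowledge, no converse that is uniform in the user density was available.

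### B. Contributions and Organization

Theorem 1 bounds the sum capacity of a fully cooperative downlink, uniformly in both densities. Corollary 1 concludes that the plateau is the Shannon capacity per unit area, up to a constant factor.

The proof has two parts. Theorem 2 replaces all the users in a small tile by one auxiliary receiver, with no additive loss. Lemma 4 then adds up the tiles, so that $\log\mathrm{SNR}$ is paid once for the whole network.

Several ideas are borrowed. The less noisy order is due to Körner and Marton [11], and we use its characterizations from [12], [13]. Auxiliary receivers are a known converse device [14]. The proof of Lemma 2 adapts the transversality argument of projection theorems [15]. The random depth in Theorem 2 resembles the randomized truncation of [16]. Lemma 4 builds on the observation in [8] that distant codewords rarely align.

Section II gives the model, and Section III checks the path loss assumption. Section IV contains the results. Section V discusses their scope, and Section VI concludes. The longer proofs are in the appendices.

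## II. System Model

Let $\mathcal B$ be a finite set of BS antennas, placed anywhere. Finitely many users lie in $[0,L]^2$, each with $N$ antennas. An antenna at location $u$ receives
$$Y(t)=\sum_{b\in\mathcal B}\sqrt{g_b(u)}\,H_b(t)X_b(t)+Z(t),\qquad t=1,\dots,n, \tag{1}$$
where $g_b(u)>0$ is the large-scale gain. The fading and noise variables are $\mathcal{CN}(0,1)$, independent across BSs, receive antennas and time. Each user knows the fading on all of its own links.

Each user requests an independent uniform message. One encoder maps all the messages to all the inputs. It knows the locations and gains, but not the fading, and it receives no feedback. Every scheme based on scheduling, power control, rate splitting or joint transmission is a special case. We require only
$$\frac1n\sum_{t}\sum_b g_b(0)\,\mathbb E|X_b(t)|^2\le \mathrm{SNR}.$$
The sum capacity $C_\Sigma$ is the supremum of the sum rates achievable with vanishing average error probability. Rates are in nats.

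**Definition 1.** Let $1/2<s<1$ and $D>0$. The gains are *$(s,D)$-regular* if, for every $b$ and every $z\in\mathbb R^2$,
$$\frac{g_b(z+Dw)}{g_b(z)}=\int A_\omega(w_1)B_\omega(w_2)\,\nu(d\omega),\qquad w\in[0,1]^2. \tag{2}$$
Here $\nu$ is a finite measure, the functions $A_\omega,B_\omega:[0,1]\to[-1,1]$ are $\kappa_\omega$-Lipschitz, and $\int\kappa_\omega^s\,d\nu\le1$. All of these may depend on $b$ and $z$.

Replacing $D$ by $aD$ with $a\le1$ multiplies the last integral by $a^s$. So regularity holds for some $D$ whenever that integral is uniformly bounded. The gains need not be radial or the same for all BSs.

## III. Checking the Path Loss Models

**Proposition 1.** *Let $g_b(u)=\ell(|u-b|)$ with $\ell$ positive and continuous, and let $1/2<s<1$. Assume:*

1. *On $[1,\infty)$, $\log\ell$ is Lipschitz and its derivative has uniformly bounded variation on unit intervals.*
2. *Either $y\mapsto\ell(\sqrt y)$ is Lipschitz on $[0,25]$ with a derivative of bounded variation, or $\ell(r)=\int e^{-tr^2}\mu(dt)$ for a finite measure $\mu$ with $\int t^{s/2}d\mu<\infty$.*

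*Then the gains are $(s,D)$-regular for some $D$ that depends only on $\ell$ and $s$.*

*Proof.* See Appendix A. □

Table I lists models that satisfy both conditions. For the first row, $e^{-\alpha y^{\beta/2}}$ is the Laplace transform of a positive stable law, whose moments of order below $\beta/2$ are finite. So any $s\in(1/2,\beta)$ works. This row includes the value $\beta=0.521$ fitted to measurements in [1]. The third row is a gamma mixture of the functions $e^{-\alpha r}$. The remaining rows use the first alternative in condition 2.

TABLE I: Regular path loss models.

| Model | Range |
|---|---|
| $e^{-\alpha r^\beta}$ | $1/2<\beta\le1$ |
| $e^{-\alpha d^\beta}d^{-\eta}$ with $d=\sqrt{r^2+h^2}$ | height $h>0$, $0<\beta\le1$, $\alpha,\eta\ge0$ |
| $(1+r)^{-\eta}$ | $\eta>0$ |
| $(1+r^\eta)^{-1}$ | $\eta\ge2$ |
| Continuous multi-slope | flat first segment |

## IV. Performance Analysis

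### A. Area Capacity

**Theorem 1.** *If the gains are $(s,D)$-regular, then*
$$C_\Sigma\le c_sN\left(\frac{L^2}{D^2}+\log(2+\mathrm{SNR})\right), \tag{3}$$
*where $c_s$ depends only on $s$.*

The logarithmic term cannot be removed, since a single user at the origin can receive a rate of that order. It does not grow in proportion to the area.

Now take the network of [1]. The BSs form a Poisson process of density $\lambda$, each has power $P$, and each Voronoi cell contains one uniformly placed user. Keep the nodes in $[0,L]^2$, and define the *area capacity* $\mathcal C(\lambda)=\limsup_{L\to\infty}L^{-2}\,\mathbb E\,C_\Sigma$.

**Corollary 1.** *Let $\ell$ satisfy Proposition 1 and be nonincreasing and integrable over the plane. For every $P>0$,*
$$\frac{N\ell(0)}{\int_{\mathbb R^2}\ell(|x|)dx}\le\liminf_{\lambda\to\infty}\mathcal C(\lambda)\le\sup_{\lambda>0}\mathcal C(\lambda)\le\frac{c_sN}{D^2}. \tag{4}$$

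*Proof.* For the upper bound, apply (3) with $\mathrm{SNR}=P\ell(0)|\mathcal B|$. By Jensen's inequality, the mean of the logarithmic term is $O(\log L)$.

The lower bound is the argument of [1], [3]. Use Gaussian codebooks and maximum ratio combining, and treat interference as noise. Campbell's formula, with Jensen's inequality over the interferers' fading, gives
$$\mathcal C(\lambda)\ge\lambda\,\mathbb E^0\log\Big(1+\frac{P|H|^2\ell(|u|)}{1+P\sum_{b\ne0}\ell(|u-b|)}\Big).$$
Here $u$ is the user of a BS at the origin and $\mathbb E|H|^2=N$. As $\lambda\to\infty$, we have $u\to0$ in probability. When $|u|\le\epsilon$, the sum is at most $\sum_{b\neq0}\ell((|b|-\epsilon)_+)$. Divided by $\lambda$, this converges in probability to $\int\ell((|x|-\epsilon)_+)dx$. Apply Fatou's lemma and let $\epsilon\to0$. □

**Corollary 2.** *Let $\ell(r)=e^{-\alpha r^\beta}$ with $1/2<\beta\le1$, and let $N=1$. At every density and power, the area capacity is at most a constant depending only on $\beta$ times the plateau*
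$$\frac{\alpha^{2/\beta}}{\pi\,\Gamma(1+2/\beta)}.$$

*Proof.* The displayed value is the left side of (4). By scaling, $D$ can be taken proportional to $\alpha^{-1/\beta}$. □

### B. Comparing Receivers

For a finitely supported input $X$, a real function $\varphi=\varphi(X)$ and a channel output $A$, put
$$Q(A)=\mathbb E\big[\mathbb E[\varphi|A]^2\big],\qquad \mathrm{mmse}(\varphi|A)=\mathbb E\varphi^2-Q(A).$$
Write $A\preceq B$ if $Q(A)\le Q(B)$ for every such input law and every $\varphi$. This is the less noisy order. We include a proof of the two known properties that we need [11]–[13].

**Lemma 1.** *Suppose $A\preceq B$.*

1. *If $C$ is a further channel, conditionally independent given $X$, then $(A,C)\preceq(B,C)$.*
2. *For finite-valued $(U,W,X^n)$ and memoryless use of the channels, $I(W;A^n|U)\le I(W;B^n|U)$.*

*Proof.* For the first part, apply the definition to the posterior law given $C$.

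For the second, let $\mathbb E_\mu\varphi=0$. Along the laws $(1+t\varphi)\mu$, the second derivative of $I(X;A)$ at $t=0$ is $-Q(A)$. Hence $I(X;B)-I(X;A)$ is concave in the input law, which is the claim for $n=1$. For general $n$, replace one slot at a time, conditioning on $U$ and the other slots. □

A *profile* is a positive vector $p$ indexed by $\{0\}\cup\mathcal B$. A *$p$-antenna* outputs $(G,GX+Z)$, where $G_b\sim\mathcal{CN}(0,p_b)$ and $Z\sim\mathcal{CN}(0,p_0)$ are independent. Scaling a profile gives an equivalent channel. Adding independent $p$- and $q$-antennas gives a $(p+q)$-antenna. Inequalities between profiles are coordinatewise.

**Lemma 2.** *There is an absolute constant $K$ with the following property. Let $g/2\le p\le2g$, let $Y$ be a $p$-antenna, and let $A$ be a pair of independent $g$-antennas. Then, for every input law and every $\varphi$,*
$$\mathrm{mmse}(\varphi|A)\le K\,\mathrm{mmse}(\varphi|Y).$$

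*Proof.* See Appendix B. □

The next lemma says that a small component of a profile needs to be observed only rarely.

**Lemma 3.** *Let $p=q+\theta p'$, where $p,q,p'$ are profiles and $p,p'$ lie between $g/2$ and $2g$. Put*
$$M=\lceil\theta^{-2}\rceil,\qquad \delta=K_1\theta^2,\qquad K_1=34(1+\sqrt K)^2,$$
*and assume $\delta\le1$. Let $Y$ be a $p$-antenna. Let $C$ consist of $M$ $q$-antennas and two $g$-antennas, and let $Y'$ be a $p'$-antenna, all conditionally independent given $X$. Then*
$$Q(Y)\le(1-\delta)\,Q(C)+\delta\,Q(C,Y'). \tag{5}$$

*Proof.* See Appendix C. □

### C. One Receiver for a Whole Tile

An *array of size $m$ at $z$* outputs $(G,GX+Z)$ with $Z\sim\mathcal{CN}(0,I_m)$. The columns of $G$ are independent, and column $b$ is $\mathcal{CN}(0,g_b(z)\Sigma_b)$. Each $\Sigma_b$ has unit diagonal and all eigenvalues at least $1/2$. Thus an array is a set of $m$ antennas at $z$ with correlated fading.

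**Theorem 2.** *For each $s$ there are constants $a,\bar m$, a random integer $J$ and sizes $m(J)\ge1$ with $\mathbb E\,m(J)\le\bar m$, for which the following holds. Let the gains be $(s,D)$-regular, and consider a tile $z+aD[0,1)^2$. There is a channel $T$ that draws $J$ independently of the input, reveals it, and acts as an array of size $m(J)$ at $z$, such that*
$$Y\preceq T\quad\text{for every antenna }Y\text{ in the tile.}$$
*Moreover, each $g_b$ varies by a factor of at most $2$ on the closed tile.*

*Proof.* See Appendix D. □

Because the comparison has no error term, it can be applied to any number of users.

### D. Adding Up the Tiles

**Lemma 4.** *Let $z_1,\dots,z_\Lambda$ satisfy $g_b(z_{i+1})\le2g_b(z_i)$ for all $b$ and $i$. Let $X^n$ be a function of finite-valued variables $W_1,\dots,W_\Lambda$. Let $T_i$ be the output of a receiver that in slot $t$ is an array of size $m_t\ge1$ at $z_i$, with fading and noise independent across slots. Then*
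$$\sum_{i}I(W_i;T_i|W_{<i})\le\sum_tm_t\Big[12\Lambda+3\log\Big(1+\sum_bg_b(z_1)\,\mathbb E|X_b(t)|^2\Big)\Big].$$

*Proof.* See Appendix E. □

*Proof of Theorem 1.* Cover $[0,L]^2$ by $\Lambda\le2L^2/(aD)^2+2$ tiles. Order them along a snake path starting at $z_1=0$, so that consecutive tiles share a side. Order the users tile by tile, and let $W_i$ collect the messages of tile $i$.

Let $T_i$ be the output over $n$ slots of $N$ independent copies of the channel in Theorem 2 for tile $i$. For a user in that tile, Fano's inequality and Lemma 1 bound $nR_u$ by $o(n)$ plus the information that $T_i$ carries about its message, given all earlier messages. The chain rule gives
$$n\sum_uR_u\le\sum_iI(W_i;T_i|W_{<i})+o(n).$$

The law of $J$ is the same for every tile, so we may use the same draws of $J$ in every term. Condition on these draws, apply Lemma 4, and average. By concavity of the logarithm,
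$$\sum_uR_u\le N\bar m\,\big[12\Lambda+3\log(1+\mathrm{SNR})\big].$$
This proves (3). □

## V. Insights and Limitations

### A. What Removes the Plateau

With causal knowledge of all fading coefficients at all nodes, each single-antenna link achieves $\frac12\mathbb E\log(1+2P\ell|H|^2)$, where $\ell$ is its own path loss [4]. The area capacity then grows at least linearly in $\lambda$. Without CSIT, (4) shows that it stays bounded, even when the BSs share all their data. The height of the plateau is proportional to the number of antennas per *user*, up to constants. Extra BS antennas with independent fading do not change its order.

### B. Why Regularity Is Needed

It is not enough for nearby users to have nearly equal gains.

**Proposition 2.** *For every $\gamma\in(0,1)$ there are networks in the unit square with $\mathrm{SNR}=2$, with gains in $[1,2]$ that are uniformly $\gamma$-Hölder, and with arbitrarily large sum capacity.*

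*Proof.* Place $k^2$ users on a grid of spacing $1/k$. Take one BS for each $\sigma\in\{0,1\}^{k^2}$. Give it gain $1+k^{-\gamma}\sigma_i$ at user $i$, and interpolate bilinearly. These gains are uniformly $\gamma$-Hölder.

To send the bits $\sigma$, let BS $\sigma$ alone transmit the symbol $1$. If user $i$ ignores the fading, it sees $\mathcal{CN}(0,2+k^{-\gamma}\sigma_i)$ whatever the other bits are. This binary channel has capacity of order $k^{-2\gamma}$, so the sum rate is of order $k^{2-2\gamma}$. □

### C. What Is Not Proved

The constant $c_s$ is very large. Theorem 1 is therefore a scaling law, and the exact height of the Shannon plateau remains open.

The stretched exponential is not covered for $\beta>1$, or for $\beta\le1/2$ at zero antenna height. Some restriction on the tail is necessary. For $\beta>2$, activating one BS near each point of $d\mathbb Z^2$ gives a rate per unit area of order $\alpha d^{\beta-2}$ at high density and power, which is unbounded in $d$.

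We also assume that the fading is independent across channel uses. Staggered coherence patterns can permit blind interference alignment [17], and block fading is not treated here.

## VI. Conclusion

Without CSIT, the densification plateau is a property of the channel. For regular path loss and i.i.d. Rayleigh fading, the downlink capacity per unit area is bounded over all densities, powers and coding schemes. In the ultradense limit, treating interference as noise is within a constant factor of optimal. The natural next questions are the exact height of the plateau and the range $1<\beta\le2$.

## Appendix A: Proof of Proposition 1

It suffices to obtain (2) with $D=1$ and $\int\kappa_\omega^sd\nu$ bounded uniformly in $b$ and $z$. Let $R=|z-b|$.

Suppose $R<3$ and $\ell$ is a Gaussian mixture. Then $e^{-t|z+w-b|^2}$ is a product of two $\sqrt t$-Lipschitz functions, and we take $\nu=\mu/\ell(R)$.

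In all other cases, put
$$y(w)=\frac{|z+w-b|^2-R^2}{1+R}=y_1(w_1)+y_2(w_2).$$
Each $y_i$ is $2$-Lipschitz, and $|y|\le4$. The left side of (2) is $\Psi(y(w))$, where $\Psi(y)=\ell(\sqrt{R^2+(1+R)y})/\ell(R)$.

On the range of $y$, the quantities $|\Psi|$, $|\Psi'|$ and the variation of $\Psi'$ are uniformly bounded. This follows from condition 1 if $R\ge3$ and from condition 2 if $R<3$. Extend $\Psi$ linearly to zero at $\pm5$, and by zero beyond. Its Fourier transform then satisfies $|\hat\Psi(\omega)|\le C/(1+\omega^2)$.

Fourier inversion writes $\Psi(y_1+y_2)$ as an integral of $\cos(\omega y_1+\omega y_2+\phi_\omega)$ against a multiple of $|\hat\Psi(\omega)|d\omega$. Each cosine is a sum of two products with $\kappa_\omega=2|\omega|$. The required integral is finite because $s<1$. □

## Appendix B: Proof of Lemma 2

**Step 1: Reduction to six dimensions.** The profiles $g'=(4p-g)/8$ and $g''=(9g-4p)/8$ are positive, with $g'+g''=g$ and $9g'+g''=4p$. Take three $g'$-antennas and three $g''$-antennas, all independent. Call their fading matrix $\mathbf G$ and their signal vector $S\in\mathbb C^3\times\mathbb C^3$.

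Let $V=[V_1\ V_2]$, where $V_1,V_2$ are independent uniform $2\times3$ matrices with orthonormal rows. Let $v=(3v_1,v_2)$, where $v_1,v_2$ are independent uniform unit rows in $\mathbb C^3$. Write $\pi$ for the law of $v$.

Then $(V\mathbf G,VS)$ is a pair of independent $g$-antennas, and $(v\mathbf G,vS)$ is a $4p$-antenna. Also revealing $(V,\mathbf G)$, or $(v,\mathbf G)$, does not change the corresponding posterior of $X$. After conditioning on $\mathbf G$, it therefore suffices to prove
$$\mathrm{mmse}(\varphi|V,VS)\le K\,\mathrm{mmse}(\varphi|v,vS). \tag{6}$$
Here $\zeta=(\varphi,S)$ is independent of $(V,v)$, $\varphi$ is bounded, and $S$ has a density and a finite second moment.

**Step 2: Three estimates.** For unit columns $e,f\in\mathbb C^6$, let $d(e,f)=(1-|e^*f|^2)^{1/2}$, the distance from $f$ to $\mathbb Ce$. For $0<\epsilon<1$ and an absolute constant $C$,
$$\pi\{|ve|\le\epsilon\}\ge\frac{\epsilon^2}{16},\qquad \pi\{|ve|\le\epsilon,\ |vf|\le\epsilon\}\le\frac{C\epsilon^4}{d(e,f)^2},\qquad \mathbb E|Vf|^{-2}\le4. \tag{7}$$
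All three use the fact that two coordinates of a uniform unit vector in $\mathbb C^3$ are uniform on the unit ball of $\mathbb C^2$.

For the first, $ve=3v_1e_1+v_2e_2$. The two terms are independent, and each is zero or has a radially nonincreasing density. Their sum therefore has such a density, and $|ve|\le4$.

For the second, restrict $v_i$ to a two-dimensional subspace containing $e_i$ and $f_i$. Then $(ve,vf)$ is a linear image of a uniform point in a product of two unit balls of $\mathbb C^2$. The Gram determinant of this map is that of $(3e_1,e_2)$ and $(3f_1,f_2)$, which is at least $d(e,f)^2$. So the density of $(ve,vf)$ is $O(d(e,f)^{-2})$.

For the third, some block has $|f_i|^2\ge1/2$, and $V_if_i$ is uniform on a ball of radius $|f_i|$. Conditioning on the other block gives $\mathbb P(|Vf|\le x)\le4x^4$. Integrating proves the bound.

**Step 3: Coupling.** Let $\zeta'=(\varphi',S')$ be a conditionally independent copy of $\zeta$ given $(V,VS)$. Then
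$$\mathrm{mmse}(\varphi|V,VS)=\tfrac12\mathbb E(\varphi-\varphi')^2.$$
Since $S$ has a density, $S\ne S'$ almost surely. Put $e=(S-S')/|S-S'|$. We have $Ve=0$ and $VV^*=2I$, so $|Vf|\le\sqrt2\,d(e,f)$ for every unit $f$.

Fix $\epsilon$ and define
$$h(f,v)=\frac{\mathbf 1\{|vf|\le\epsilon\}}{\pi\{|vf|\le\epsilon\}},\qquad \rho(\zeta,v)=\mathbb E[h(e,v)|\zeta].$$
The first two estimates in (7) give $\int h(e,v)h(f,v)\,\pi(dv)\le512C/|Vf|^2$. Since $V$ is independent of $\zeta$, the third gives, for almost every $\zeta$ and every unit $f$,
$$\int\rho(\zeta,v)h(f,v)\,\pi(dv)\le K_0:=2048C. \tag{8}$$

Given $(\zeta,\zeta')$, draw $\tilde v$ from $h(e,v)\pi(dv)$. Given $\zeta$ alone, $\tilde v$ has $\pi$-density $\rho(\zeta,\cdot)$. By symmetry, given $\zeta'$ alone it has $\pi$-density $\rho(\zeta',\cdot)$.

Let $\mathcal E$ be the event that $\rho(\zeta,\tilde v)$ and $\rho(\zeta',\tilde v)$ are both at most $4K_0$. By (8) with $f=e$ and Markov's inequality, $\mathbb P(\mathcal E|\zeta,\zeta')\ge1/2$.

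Let $\chi(v,y)$ be bounded and $\Gamma$-Lipschitz in $y$. The truncation of the density gives
$$\mathbb E\big[\mathbf 1_{\mathcal E}(\varphi-\chi(\tilde v,\tilde vS))^2\big]\le4K_0\,\mathbb E(\varphi-\chi(v,vS))^2,$$
and the same holds for $\zeta'$. Also $|\tilde vS-\tilde vS'|\le\epsilon|S-S'|$. Hence
$$\tfrac12\mathbb E(\varphi-\varphi')^2\le\mathbb E\big[\mathbf 1_{\mathcal E}(\varphi-\varphi')^2\big]\le24K_0\,\mathbb E(\varphi-\chi(v,vS))^2+3\Gamma^2\epsilon^2\,\mathbb E|S-S'|^2.$$
Let $\epsilon\to0$. Bounded Lipschitz functions are dense in $L^2$, so minimizing over $\chi$ proves (6) with $K=24K_0$. □

## Appendix C: Proof of Lemma 3

Let $S_1,\dots,S_M$ be the $q$-antennas in $C$. Each $Y_i=S_i+\sqrt\theta\,Y'$ is a $p$-antenna, where we add both the fading vectors and the signals. Define
$$\chi_i=\mathbb E[\varphi|Y_i],\qquad F(X)=\mathbb E[\chi_i|X],\qquad \sigma^2=\mathbb E(\chi_i-F)^2,\qquad \bar\chi=\frac1M\sum_i\chi_i.$$

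**Averaging reduces the variance.** Fix $X=x$. Then $\chi_i$ is a function of the Gaussian vector formed by the fading and noise of $Y_i$, and the function is the same for all $i$. It is even, because negating both the fading and the received signal leaves the posterior unchanged. So its Hermite expansion has no terms of degree one.

For $i\ne j$, corresponding real coordinates of the two Gaussian vectors have correlation $\theta p'_b/p_b\le4\theta$, and all other pairs are uncorrelated. By Mehler's formula, a Hermite term of degree $d$ has correlation at most $(4\theta)^d$. Thus
$$\mathrm{Cov}(\chi_i,\chi_j|X)\le16\theta^2\,\mathrm{Var}(\chi_i|X).$$
With $\varrho=17\theta^2\le1/2$, this gives
$$\mathbb E(\bar\chi-F)^2\le\varrho\sigma^2. \tag{9}$$

**The average is almost a function of $C$.** The variable $\bar\chi$ is a function of $(S_1,\dots,S_M,Y')$. So (9) gives $\mathrm{mmse}(F|S_1,\dots,S_M,Y')\le\varrho\sigma^2$.

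Apply Lemma 2 to the function $F$ and the posterior law given $S_1,\dots,S_M$. This replaces $Y'$ by the two $g$-antennas and yields $\mathrm{mmse}(F|C)\le K\varrho\sigma^2$.

Write $\bar\chi=\chi_C+\xi$ with $\chi_C=\mathbb E[\bar\chi|C]$. Then
$$\|\xi\|_2\le\|\bar\chi-F\|_2+\|F-\mathbb E[F|C]\|_2\le(1+\sqrt K)\sqrt\varrho\,\sigma. \tag{10}$$

**Conclusion.** We have $\mathbb E[\varphi\chi_1]=\mathbb E[\varphi\bar\chi]$. By (9), $\mathbb E\chi_1^2\ge\mathbb E\bar\chi^2+\sigma^2/2\ge\mathbb E\chi_C^2+\sigma^2/2$. Therefore
$$Q(Y)=2\mathbb E[\varphi\chi_1]-\mathbb E\chi_1^2\le\big(2\mathbb E[\varphi\chi_C]-\mathbb E\chi_C^2\big)+2\mathbb E[\varphi\xi]-\frac{\sigma^2}2.$$
The bracket is at most $Q(C)$.

Put $\Delta=Q(C,Y')-Q(C)$. The variable $\xi$ is a function of $(C,Y')$ and is orthogonal to all functions of $C$, so $\mathbb E[\varphi\xi]\le\sqrt\Delta\,\|\xi\|_2$. Insert (10) and maximize over $\sigma$:
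$$Q(Y)\le Q(C)+2(1+\sqrt K)^2\varrho\,\Delta=Q(C)+\delta\Delta.\qquad\square$$

## Appendix D: Proof of Theorem 2

**Parameters.** For an integer $k\ge2$, let $\theta=k^{-s}$, and define $M$ and $\delta$ as in Lemma 3. Since $2s>1$, we can fix $k$ so that $\delta k\le1/2$. Then $\theta\le1/2$. Choose $a$ with $a^s=\theta/16$.

Put $f_b(w)=g_b(z+aDw)/g_b(z)$. It has the form (2) with $\int\kappa_\omega^sd\nu\le\theta/16$. Let $f_0\equiv1$, and let $g$ be the profile with $g_0=1$ and $g_b=g_b(z)$.

For $w\in[0,1)^2$, let $w^j$ be $w$ with each coordinate rounded down to a multiple of $k^{-j}$. Set $w^{-1}=w^0=0$. We have
$$|A_\omega(x)-A_\omega(x')|\le\min(2,\kappa_\omega|x-x'|)\le2\kappa_\omega^s|x-x'|^s, \tag{11}$$
and likewise for $B_\omega$. Consequently
$$|f_b(w)-f_b(w^j)|\le\theta^{j+1}/4,\qquad j\ge-1. \tag{12}$$
The same estimate gives $|f_b-1|\le\theta/4$ on the closed square, which proves the last claim of the theorem.

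**Decomposing a user's profile.** For an antenna at $z+aDw$ and $j\ge0$, define
$$p^j_b=g_b\big[1+\theta^{-j}(f_b(w)-f_b(w^{j-1}))\big],$$
$$q^j_b=g_b\big[1-\theta+\theta^{-j}(f_b(w^j)-f_b(w^{j-1}))\big].$$
Then $p^0$ is the antenna's own profile, and $p^j=q^j+\theta p^{j+1}$. By (12), $\frac34g\le p^j\le\frac54g$. In particular $q^j$ is positive.

**One array serves all locations.** We construct an array of size $2k^j$ at $z$ from which a $q^j$-antenna can be formed for every $w$. For $j=0$, two independent antennas suffice.

For $j\ge1$, fix $b$. Let $A,A'$ denote $A_\omega(w_1^{j-1}),A_\omega(w_1^j)$, and define $B,B'$ in the same way from $w_2$. Put $\gamma_\omega=2\kappa_\omega^s\theta^{j-1}$. In the Hilbert space $L^2(\gamma_\omega\,d\nu;\mathbb R^2)$, consider
$$\mathsf x=\Big(\frac{A'-A}{\gamma_\omega},\,A\Big),\qquad \mathsf y=\Big(B',\,\frac{B'-B}{\gamma_\omega}\Big).$$
The vector $\mathsf x$ depends on $w$ only through $w_1^j$, and $\mathsf y$ only through $w_2^j$. By (11),
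$$\langle\mathsf x,\mathsf y\rangle=f_b(w^j)-f_b(w^{j-1}),\qquad \|\mathsf x\|^2,\ \|\mathsf y\|^2\le2\int\gamma_\omega\,d\nu\le\theta^j/4.$$

Take the Gram matrix of the $k^j$ vectors $\mathsf x$ and the $k^j$ vectors $\mathsf y$, and divide it by $(1-\theta)\theta^j$. Its diagonal entries are at most $1/2$. Raise them to $1$ and call the result $\Sigma_b$. All its eigenvalues are at least $1/2$, so these matrices define an array.

The sum of the two antennas indexed by $w_1^j$ and $w_2^j$ has profile $2q^j/(1-\theta)$, as required.

**The receiver.** Let the layer $C_j$ consist of $M$ independent copies of this array and two more $g$-antennas. It has at most $4Mk^j$ antennas and does not depend on $w$. Take the layers conditionally independent given $X$.

Let $\mathbb P(J\ge j)=\delta^j$, and let $T=(J,C_0,\dots,C_J)$. Given $J$, this is an array at $z$. Its mean size is at most $4M\sum_j(\delta k)^j\le8M=:\bar m$.

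Let $Y_j$ be a $p^j$-antenna. The channel $C$ of Lemma 3 can be formed from $C_j$. Apply that lemma to the posterior law given the earlier layers:
$$Q(C_{<j},Y_j)\le(1-\delta)\,Q(C_{\le j})+\delta\,Q(C_{\le j},Y_{j+1}).$$
Iterating $i$ times gives
$$Q(Y_0)\le\sum_{j<i}(1-\delta)\delta^j\,Q(C_{\le j})+\delta^i\,\mathbb E\varphi^2.$$
As $i\to\infty$, the right side tends to $Q(T)$. □

## Appendix E: Proof of Lemma 4

Write $\mathbf W=(W_1,\dots,W_\Lambda)$, $X=X^n$, $X_t=X(t)$ and $\|x\|_i^2=\sum_bg_b(z_i)|x_b|^2$. We use one elementary bound: a nonnegative integer variable $k$ has entropy $H(k)\le\mathbb Ek+1$.

A *description at $z_i$* is a finite-valued variable $V$, jointly distributed with $\mathbf W$, that determines centers $\hat X_t$ and integers $l_t\ge0$ with $\|X_t-\hat X_t\|_i^2\le e^{l_t}$ for all $t$. For a function $U$ of $\mathbf W$, define
$$\Phi_i(U)=\inf_V\Big\{I(\mathbf W;V|U)+\sum_t(m_t+1)\,\mathbb El_t\Big\}\ge0.$$

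**Starting and moving.** Take $\hat X_t=0$ and $l_t=\lceil\log(1+\|X_t\|_1^2)\rceil$. This gives
$$\Phi_1(\emptyset)\le\sum_tm_t\big[4+3\log(1+\mathbb E\|X_t\|_1^2)\big]. \tag{13}$$
Raising every $l_t$ by one turns a description at $z_i$ into one at $z_{i+1}$. Hence
$$\Phi_{i+1}(U)\le\Phi_i(U)+2\sum_tm_t. \tag{14}$$

**Decoding lowers $\Phi$.** Let $U=W_{<i}$ and $U^+=W_{\le i}$, and drop the index $i$ from $T$, $\Phi$ and the norm. We claim that
$$I(W_i;T|U)\le\Phi(U)-\Phi(U^+)+8\sum_tm_t. \tag{15}$$
Summing (15) over $i$ and using (13) and (14) proves the lemma.

Fix a description $V$, and take the fading $G$ and noise $Z$ of $T$ independent of $(\mathbf W,V)$. Put $\mathcal F=(U^+,V)$.

Given $V$, the receiver can subtract $G_t\hat X_t$. The remaining signal has power at most $e^{l_t}$ at each antenna, so $I(X;T|U,V)\le\sum_tm_t(\mathbb El_t+1)$. Since $I(W_i;T|U,V)=I(X;T|U,V)-I(X;T|\mathcal F)$, we obtain
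$$I(W_i;T|U)\le I(W_i;V|U)+\sum_tm_t(\mathbb El_t+1)-I(X;T|\mathcal F). \tag{16}$$

Now draw $X'$ from the posterior law of $X$ given $(T,\mathcal F)$, using fresh randomness. Then $(X',T,\mathcal F)$ has the same law as $(X,T,\mathcal F)$. In particular, $G$ is independent of $(X',\mathcal F)$. Data processing and the chain rule give
$$I(X;T|\mathcal F)\ge I(X;X',G|\mathcal F)=I(X;X'|\mathcal F)+I(X,X';G|\mathcal F). \tag{17}$$

Let $\Delta_t=X_t-X'_t$. The received vector minus $G_tX'_t$ has the law of the noise, so $\mathbb E|G_t\Delta_t|^2\le4m_t$.

For a fixed vector $x$, the covariance of $G_tx$ has all eigenvalues at least $\|x\|^2/2$. Therefore $\mathbb E\,e^{-|G_tx|^2}\le(1+\|x\|^2/2)^{-m_t}$. The Donsker–Varadhan inequality $D(P\|P')\ge\mathbb E_P\psi-\log\mathbb E_{P'}e^\psi$, applied with
$$\psi=\sum_t\big[m_t\log(1+\|\Delta_t\|^2/2)-|G_t\Delta_t|^2\big],$$
then yields
$$I(X,X';G|\mathcal F)\ge\sum_tm_t\big[\mathbb E\log(1+\|\Delta_t\|^2/2)-4\big]\ge\sum_tm_t(\mathbb El'_t-6), \tag{18}$$
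where $l'_t=\min\{l_t,\lceil\log(1+\|\Delta_t\|^2)\rceil\}$.

Put $k_t=l_t-l'_t\ge0$. The variable $V'=(V,X',k_1,\dots,k_n)$ is a description with integers $l'_t$. Its center is $X'_t$ when $k_t>0$ and $\hat X_t$ otherwise. Also $I(\mathbf W;X'|\mathcal F)=I(X;X'|\mathcal F)$. Using (17) and (18),
$$\begin{aligned}\Phi(U^+)&\le I(\mathbf W;V|U^+)+I(X;X'|\mathcal F)+\sum_t\big[\mathbb Ek_t+1+(m_t+1)\mathbb El'_t\big]\\&\le I(\mathbf W;V|U^+)+I(X;T|\mathcal F)+\sum_t\big[\mathbb El_t+6m_t+1\big].\end{aligned}$$

Add this to (16). The terms $I(X;T|\mathcal F)$ cancel, and $I(W_i;V|U)+I(\mathbf W;V|U^+)=I(\mathbf W;V|U)$. Thus
$$I(W_i;T|U)+\Phi(U^+)\le I(\mathbf W;V|U)+\sum_t(m_t+1)\,\mathbb El_t+8\sum_tm_t.$$
Taking the infimum over $V$ proves (15). □
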